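\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Minimal log discrepancies in equisingular families]{Minimal log discrepancies in equisingular families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal log discrepancy, Milnor number, L\^e numbers, contact loci, LSC conjecture, ACC conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\begin{abstract}
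We show that the minimal log discrepancy is constant in a family of hypersurface singularities with constant Milnor number or, more generally, with constant L\^e numbers. We also sharpen two counterexamples of Nakamura and Shibata. Finally, we prove that nowhere density of the sets of minimal log discrepancies is equivalent to the existence of a gap below every rational number.
\end{abstract}

\maketitle

\section{Introduction}

Three conjectures have guided the study of minimal log discrepancies: precise inversion of adjunction (PIA), lower semi-continuity (LSC), and the ascending chain condition (ACC). Nakamura and Shibata \cite{NS} disproved the PIA conjecture for non-klt divisors. They also disproved the LSC conjecture for families and an $\m$-adic stability conjecture for subvarieties. Since then, they have proved the PIA conjecture in dimension four \cite{NS4}. Proofs of the usual LSC conjecture have been announced by Landi \cite{Lan} and Liu \cite{Liu}, and the dlt case of the PIA conjecture has been deduced from it \cite{GNS}.

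These results concern the direction in which the minimal log discrepancy can jump in a family. Here we ask when it does not jump at all. We work over $\C$. For a family of isolated hypersurface singularities with constant Milnor number, the following invariants are known to be constant:
\begin{itemize}
\item the embedded topological type, in dimension other than two, by L\^e and Ramanujam \cite{LR};
\item the log canonical threshold, by Varchenko \cite{Var};
\item the multiplicity, by Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}.
\end{itemize}
Our main result adds the minimal log discrepancy to this list. It also allows non-isolated singularities, for which the Milnor number is replaced by Massey's L\^e numbers \cite{Mas}.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $T$ be a smooth curve, and let $0\in T$ be a point. Let $F\in\mathcal O(T)[x_1,\dots,x_n]$ be such that each $f_t:=F(\cdot,t)$ is non-zero and vanishes at the origin $o\in\C^n$. Put $X_t:=(f_t=0)$. Suppose that one of the following holds for $t$ near $0$.
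\begin{itemize}
\item[(a)] The Milnor number of $f_t$ at $o$ is finite and independent of $t$.
\item[(b)] The L\^e numbers of $f_t$ at $o$ with respect to $x_1,\dots,x_n$ are defined and independent of $t$.
\end{itemize}
Then the following are independent of $t$ in a neighborhood of $0$.
\begin{enumerate}
\item The dimension of the space of $m$-jets of $X_t$ centered at $o$, for every $m$.
\item The number $\mld_o(\C^n,cX_t)$, for every real $c\ge0$.
\item The number $\mld_o(X_t)$, provided that $X_0$ is normal at $o$.
\end{enumerate}
In particular, if (a) holds and $n\ge3$, then $X_0$ is terminal at $o$ if and only if the nearby $X_t$ are.
\end{thm}

The deep input is the Floer-theoretic spectral sequence of McLean \cite{McL19}, in the form given in \cite{FP}. McLean used its top degree to recover the log canonical threshold, and he had earlier related minimal discrepancies to Reeb orbits \cite{McL16}. We read the same top degree as the codimension of a contact locus, as the arc-Floer conjecture of \cite{BFLN} predicts. Each contact locus depends only on a finite jet of the equation. This lets us pass to non-isolated singularities by the L\^e--Iomdine formulas, as was done for the multiplicity in \cite{Mas,ER}. The deduction from these sources is short.

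In the opposite direction, we sharpen the two examples of \cite[Section 5]{NS}. The LSC conjecture for families already fails for four-dimensional fibers (Example \ref{eg:family}). The $\m$-adic stability conjecture fails even for klt surfaces (Example \ref{eg:adic}), so a klt hypothesis does not repair it.

We do not prove the ACC conjecture, which remains the main open problem of the subject. Our contribution to it is only a reduction. Let $\mathcal M(n,N)$ be the set of numbers $\mld_x(X,\Delta)$, where $(X,\Delta)$ is an $n$-dimensional klt pair, $N\Delta$ is integral, and $x$ is a closed point.

\begin{thm}\label{thm:gap}
The following statements are equivalent.
\begin{enumerate}
\item For all $n$ and $N$, the set $\mathcal M(n,N)$ is nowhere dense in $\mathbb R$.
\item For all $n$ and $N$, no rational number is the limit of a strictly increasing sequence in $\mathcal M(n,N)$.
\item For all $n$, $N$ and $a$, there is $\delta>0$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional klt pair such that $N(K_X+\Delta)$ is Cartier and $\mld_x(X,\Delta)=a$. Let $Z$ be an effective $\Q$-Cartier Weil divisor through $x$. Then $\ord_EZ\ge\delta$ for some divisor $E$ computing $\mld_x(X,\Delta)$.
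\end{enumerate}
\end{thm}

\noindent
Statement (2) contains the $1$-gap conjecture, which was proved in dimension three by Jiang \cite{Jia}.

Section \ref{section:prelim} recalls the relation between minimal log discrepancies and contact loci. Section \ref{section:floer} treats isolated singularities, and Section \ref{section:proof} completes the proof of Theorem \ref{thm:main}. Section \ref{section:eg} contains the two examples. In Section \ref{section:Q}, we prove Theorem \ref{thm:gap} and state two questions.

\section{Preliminaries}\label{section:prelim}

\subsection{Log pairs}
We use the terminology of \cite{Kol}. For a pair $(X,\Delta)$ and a prime divisor $E$ over $X$, the log discrepancy is denoted by $a_E(X,\Delta)$. For a closed point $x$, the number $\mld_x(X,\Delta)$ is the infimum of $a_E(X,\Delta)$ over all $E$ with center $x$.

An \textit{integral valuation} is a valuation $w=q\ord_E$ with $q\in\Z_{>0}$. We set $A(w):=q\,a_E(X,\Delta)$.

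\subsection{Contact loci}
Let $\m$ be the maximal ideal of $o\in\C^n$. Codimensions of cylinders are taken in the space of all arcs of $\C^n$, and the empty set has codimension $\infty$.

\begin{defi}
For a non-zero polynomial $f\in\m$ and an integer $m\ge1$, we define
\begin{align*}
c_m(f)&:=\codim\{\gamma\mid\gamma(0)=o,\ \ord_\gamma f=m\},\\
b_m(f)&:=\codim\{\gamma\mid\gamma(0)=o,\ \ord_\gamma f\ge m\}.
\end{align*}
\end{defi}

\begin{lem}\label{lem:contact}
Let $X:=(f=0)$, and suppose that $n\ge2$.
\begin{enumerate}
\item We have $b_m(f)=\min_{l\ge m}c_l(f)$. This number depends only on $f$ modulo $\m^m$. The space of $(m-1)$-jets of $X$ centered at $o$ has dimension $mn-b_m(f)$.
\item For $c\ge0$, we have $\mld_o(\C^n,cX)=\inf_{m\ge1}\bigl(b_m(f)-cm\bigr)$.
\item Take a log resolution of $f\cdot\m$. Let $E_i$ be the exceptional divisors and the components of the strict transform of $X$. Put $N_i:=\ord_{E_i}f$ and $\nu_i:=a_{E_i}(\C^n,0)$. Then $c_m(f)$ is the minimum of $\sum k_i\nu_i$ over all tuples of non-negative integers $k_i$ such that
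\[
\sum k_iN_i=m,\qquad \bigcap_{k_i>0}E_i\ne\emptyset,
\]
and some $E_i$ with $k_i>0$ has center $o$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-empty cylinder in the arc space of $\C^n$ is not contained in the arc space of $X$. Hence $f$ has finite order at the generic point of each component of the cylinder defining $b_m(f)$. This gives the equality in (1). The same cylinder is the inverse image of the space of $(m-1)$-jets of $X$ centered at $o$, and that space depends only on $f$ modulo $\m^m$. This proves the rest of (1).

Assertion (2) is the smooth case of \cite[Theorem 2.6]{EMY}. Assertion (3) follows from the decomposition of contact loci in \cite[Theorem 2.1]{ELM}.
\end{proof}

\begin{lem}\label{lem:generic}
Let $F$ be as in Theorem \ref{thm:main}, without assuming (a) or (b). There is a dense Zariski open subset $U\subset T$ such that, for every $m$, the numbers $c_m(f_t)$ and $b_m(f_t)$ are independent of $t\in U$.
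\end{lem}

\begin{proof}
Take a log resolution of $F\cdot\m$ on $\C^n\times T$. Over a dense open subset $U$, the resolution and all its non-empty strata are smooth and surjective onto $U$. After shrinking $U$, it restricts to a log resolution of $f_t\cdot\m$ for each $t\in U$. The data in Lemma \ref{lem:contact}(3) are then the same for all these $t$. The assertion for $b_m$ follows from Lemma \ref{lem:contact}(1).
\end{proof}

\section{Contact loci and Floer homology}\label{section:floer}

In this section, $f$ has an isolated singular point at $o$. Log resolutions are taken near $o$, and they are compositions of blow-ups with smooth centers lying over $o$.

Such a resolution is called \textit{$m$-separating} if $N_i+N_j>m$ whenever two distinct divisors $E_i$ and $E_j$ meet. One obtains an $m$-separating resolution from any log resolution by repeatedly blowing up intersections $E_i\cap E_j$ (see \cite{McL19,BFLN}).

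Let $S_m$ be the set of indices of the exceptional divisors $E_i$ such that $N_i$ divides $m$. On an $m$-separating resolution, each tuple in Lemma \ref{lem:contact}(3) has exactly one non-zero entry. Therefore
\begin{equation}\label{eq:sep}
c_m(f)=\min_{i\in S_m}\frac{m\nu_i}{N_i}.
\end{equation}

We use the following theorem. For a single singularity, the spectral sequence is due to McLean \cite{McL19}.

\begin{thm}[{\cite[Theorem 1.2 and Section 7]{FP}}]\label{thm:FP}
Let $(f_t)$ be a family with constant Milnor number $\mu$, where $0<\mu<\infty$, and let $m\ge1$. Let $\mathrm{HF}_*$ be the graded fixed point Floer homology, with $\Z/2$ coefficients, of the $m$-th iterate of the monodromy of $f_0$.

Let $t$ be sufficiently close to $0$, possibly equal to $0$, and take an $m$-separating log resolution of $f_t$. Then there are a function $p\colon S_m\to\Z$ and a homological spectral sequence
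\[
E^1_{p,q}=\bigoplus_{i\in S_m,\ p(i)=p}H^{\mathrm{BM}}_{n-1+p+q+2m\nu_i/N_i}(B_i^\circ;\Z/2)\ \Longrightarrow\ \mathrm{HF}_{p+q}.
\]
Here $B_i^\circ$ is a finite unramified cover of $E_i\setminus\bigcup_{j\ne i}E_j$.
\end{thm}

\begin{rmk}
The abutment does not depend on $t$. For $t\neq0$, the spectral sequence of \cite{FP} is applied to $f_t$ inside a Milnor ball of $f_0$. The additional term coming from the strict transform of $X_t$ vanishes, because the cobordism between the two links is homologically trivial when $\mu$ is constant.
\end{rmk}

The next lemma is the degree argument that McLean uses for the log canonical threshold, combined with \eqref{eq:sep}.

\begin{lem}\label{lem:top}
In the situation of Theorem \ref{thm:FP}, we have $\mathrm{HF}_*=0$ if $c_m(f_t)=\infty$. Otherwise,
\[
\max\{k\mid\mathrm{HF}_k\ne0\}=n-1-2c_m(f_t).
\]
\end{lem}

\begin{proof}
If $c_m(f_t)=\infty$, then $S_m$ is empty and the first page vanishes.

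Suppose that $c:=c_m(f_t)$ is finite, and put $k_0:=n-1-2c$. Call $i\in S_m$ \textit{minimal} if $m\nu_i/N_i=c$. By \eqref{eq:sep}, a minimal index exists.

Each $B_i^\circ$ is a non-empty complex manifold of dimension $n-1$. Its Borel--Moore homology is non-zero in degree $2n-2$ and vanishes in higher degrees. Hence the largest total degree to which the index $i$ contributes is $n-1-2m\nu_i/N_i$. This equals $k_0$ if $i$ is minimal. Since $m\nu_i/N_i$ is an integer, it is at most $k_0-2$ otherwise. In particular, $\mathrm{HF}_k=0$ for $k>k_0$.

Let $p_0$ be the least value of $p(i)$ among the minimal indices. Then $E^1_{p_0,k_0-p_0}\ne0$. A differential into this position starts in total degree $k_0+1$, so it is zero. A differential out of this position ends in total degree $k_0-1$, in a column $p<p_0$. Such a column contains no minimal index, so this differential is also zero. Thus $E^\infty_{p_0,k_0-p_0}\ne0$, and $\mathrm{HF}_{k_0}\ne0$.
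\end{proof}

\begin{prop}\label{prop:isolated}
Suppose that $F$ satisfies condition (a) of Theorem \ref{thm:main}, and let $U$ be as in Lemma \ref{lem:generic}. Then $c_m(f_0)=c_m(f_t)$ and $b_m(f_0)=b_m(f_t)$ for all $m\ge1$ and all $t\in U$.
\end{prop}

\begin{proof}
Fix $m$. If the Milnor number is zero, then $c_m(f_t)=n+m-1$ for $t$ near $0$. If it is positive, then Lemma \ref{lem:top} recovers both $c_m(f_0)$ and $c_m(f_t)$ from the same graded vector space, for $t$ near $0$.

In either case $c_m(f_0)=c_m(f_t)$ for some $t\in U$, and hence for every $t\in U$. The assertion for $b_m$ follows from Lemma \ref{lem:contact}(1).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

We use L\^e numbers only through the following consequence of the uniform L\^e--Iomdine formulas.

\begin{thm}[{\cite[Chapter 4]{Mas}; see also \cite{ER}}]\label{thm:LI}
Suppose that $F$ satisfies condition (b) of Theorem \ref{thm:main}, and that the critical locus of $f_0$ has dimension $s\ge1$ at $o$. For integers $0\ll e_1\ll\dots\ll e_s$, the polynomials
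\[
f_t+x_1^{e_1}+\dots+x_s^{e_s}
\]
have finite Milnor number at $o$, independent of $t$ near $0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be as in Lemma \ref{lem:generic}. We claim that
\begin{equation}\label{eq:b}
b_m(f_0)=b_m(f_t)\qquad\text{for all $m\ge1$ and all $t\in U$}.
\end{equation}
In case (a), this is Proposition \ref{prop:isolated}. If $f_0$ is smooth or has an isolated critical point at $o$, then (b) reduces to (a). So we may assume that Theorem \ref{thm:LI} applies.

Fix $m$, choose all $e_j\ge m$, and put $g_t:=f_t+\sum_jx_j^{e_j}$. By Lemma \ref{lem:contact}(1), we have $b_m(g_t)=b_m(f_t)$ for every $t$. Proposition \ref{prop:isolated}, applied to $(g_t)$, gives
\[
b_m(f_0)=b_m(g_0)=b_m(g_t)=b_m(f_t)
\]
for general $t\in T$. The meaning of ``general'' may depend on $m$. However, $b_m(f_t)$ is constant on $U$, so \eqref{eq:b} follows.

The set $U\cup\{0\}$ is a neighborhood of $0$. Assertions (1) and (2) now follow from \eqref{eq:b} and Lemma \ref{lem:contact}.

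If $X_0$ is normal at $o$, then so is $X_t$ for $t$ near $0$. Precise inversion of adjunction on smooth varieties \cite{EMY} gives $\mld_o(X_t)=\mld_o(\C^n,X_t)$. Hence (3) follows from (2).

Finally, an isolated hypersurface singularity of dimension at least two is normal. It is terminal exactly when its minimal log discrepancy exceeds one. This proves the last assertion.
\end{proof}

\section{Examples on semi-continuity}\label{section:eg}

The family in \cite[Example 5.1]{NS} has five-dimensional fibers. A small change lowers the dimension by one.

\begin{eg}\label{eg:family}
Let $\xi$ be a primitive cube root of unity, and let $G$ be generated by $\operatorname{diag}(1,\xi,\xi^2,\xi,\xi)$. Consider the flat family
\[
Y_t:=\bigl(x_1^3+x_2^3+x_3^3+tx_1=0\bigr)/G\ \subset\ \C^5/G.
\]
Its fibers are normal $\Q$-Gorenstein fourfolds. Let $o$ also denote the image of the origin.

The fiber $Y_0$ is the variety $B_2$ of \cite[Theorem 1.5]{NS}, so $\mld_o(Y_0)=2$. For $t\ne0$, the hypersurface is smooth at the origin, with local coordinates $x_2,\dots,x_5$. Hence $Y_t$ has a quotient singularity of type $\frac13(1,2,1,1)$ at $o$, and
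\[
\mld_o(Y_t)=\min\Bigl\{\frac53,\frac73,4\Bigr\}=\frac53<\mld_o(Y_0).
\]
\end{eg}

The $\m$-adic stability conjecture considered in \cite[Section 5]{NS} reads as follows. Given a klt germ $x\in X$, there is $\ell$ such that any two normal $\Q$-Gorenstein subvarieties of the same dimension, whose ideals agree modulo $\m_x^\ell$, have the same minimal log discrepancy at $x$. One of the two subvarieties in the counterexample of \cite{NS} is not klt. In the next example both are klt.

\begin{eg}\label{eg:adic}
For $q\ge2$, let $S_q\subset\C^4$ be defined by
\[
y_0y_2-y_1^2,\qquad y_1y_3-y_2^q,\qquad y_0y_3-y_1y_2^{q-1}.
\]
This is the normal toric surface of the cone spanned by $(1,2)$ and $(q,1)$ in $\Z^2$. The coordinates $y_0,\dots,y_3$ correspond to the characters $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,q)$.

The log discrepancy of a lattice point $(u,v)$ of the cone is
\[
\frac{u+(q-1)v}{2q-1},
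\]
since this linear function equals one on both generators. Every interior lattice point has $u,v\ge1$, and $(1,1)$ is interior. Therefore
\[
\mld_o(S_q)=\frac{q}{2q-1}>\frac12.
\]
For $q>\ell$, the ideals of $S_q$ and $S_{q+1}$ agree modulo $\m^\ell$, but the minimal log discrepancies differ.
\end{eg}

\section{Gaps and questions}\label{section:Q}

For a real number $r$, let $\langle r\rangle$ be the element of $(0,1]$ congruent to $r$ modulo $\Z$. Theorem \ref{thm:gap} follows from a computation on the total space of a divisorial sheaf.

\begin{lem}\label{lem:total}
Let $x\in(X,\Delta)$ be a klt germ, let $D$ be a $\Q$-Cartier Weil divisor, and let $0<\beta\le1$. Consider
\[
\pi\colon V:=\operatorname{Spec}_X\bigoplus_{j\ge0}\mathcal O_X(jD)u^j\longrightarrow X.
\]
Let $S$ be the zero section, let $y\in S$ be the point over $x$, and put $\Gamma:=\pi^{-1}(\Delta)+(1-\beta)S$. Then $S$ is $\Q$-Cartier, $(V,\Gamma)$ is klt, and
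\[
\mld_y(V,\Gamma)=\inf_w\bigl(A(w)+\beta\langle-w(D)\rangle\bigr),
\]
where $w$ runs over the integral valuations centered at $x$.

If a divisor $E'$ computes $\mld_y(V,\Gamma)$, then the restriction $w$ of $\ord_{E'}$ to $\C(X)$ attains the infimum, and $\ord_{E'}S=\langle-w(D)\rangle$.
\end{lem}

\begin{proof}
We have $\operatorname{div}(u)=S+\pi^*D$, so $S$ is $\Q$-Cartier. Wedging with $du/u$ gives
\[
K_V+S+\pi^{-1}(\Delta)=\pi^*(K_X+\Delta).
\]
Let $\widetilde X$ be the index one cover of $D$ near $x$. Then $V$ is a cyclic quotient of $\widetilde X\times\mathbb A^1$, and the quotient map is \'etale in codimension one. Hence $(V,\Gamma)$ is klt.

Let $E'$ be a divisor over $V$ with center $y$. The restriction of $\ord_{E'}$ to $\C(X)$ is an integral valuation $w=q\ord_E$ centered at $x$. The number $\ord_{E'}S=\ord_{E'}u-w(D)$ is positive, so it is at least $\langle-w(D)\rangle$.

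Take a log resolution $Y\to X$ on which $E$ appears. The center of $E'$ on $Y\times\mathbb P^1_u$ dominates $E$. The reduced divisor on $Y\times\mathbb P^1_u$ formed by $E\times\mathbb P^1$, $(u=0)$ and $(u=\infty)$ has simple normal crossings, so it gives a log canonical pair. Therefore $a_{E'}(V,S+\pi^{-1}(\Delta))\ge A(w)$. It follows that
\[
a_{E'}(V,\Gamma)\ge A(w)+\beta\ord_{E'}S\ge A(w)+\beta\langle-w(D)\rangle.
\]

Conversely, given $w$, take its monomial extension to $\C(X)(u)$ that assigns to $u$ the integer $w(D)+\langle-w(D)\rangle$. This is an integral valuation centered at $y$, and both inequalities above are equalities for it. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Assume (2). Then every rational number is the right endpoint of an open interval disjoint from $\mathcal M(n,N)$. This gives (1).

We prove $(1)\Rightarrow(3)$. Suppose that (3) fails for $n$, $N$ and $a$. Then there are germs $x\in(X,\Delta)$ and divisors $Z$ as in (3) for which
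\[
\tau:=\sup\{\ord_EZ\mid E\text{ computes }\mld_x(X,\Delta)\}>0
\]
is arbitrarily small. Let $k$ be a positive integer with $1-\frac1N<k\tau<1$. We apply Lemma \ref{lem:total} with $D=kZ$ and $\beta=1$.

All values $A(w)$ lie in $\frac1N\Z$. The valuations with $A(w)>a$ thus contribute more than $a+\frac1N$ to the infimum. A valuation with $A(w)=a$ contributes $a+1-kw(Z)$. Therefore
\[
a+1-k\tau\in\mathcal M(n+1,N).
\]
As $k$ varies, these numbers run through the interval $(a,a+\frac1N)$ in steps of length $\tau$. Letting $\tau\to0$, we see that $\mathcal M(n+1,N)$ is dense in this interval. This contradicts (1).

We prove $(3)\Rightarrow(2)$. Suppose that the numbers $a_i=\mld_{x_i}(X_i,\Delta_i)\in\mathcal M(n,N)$ strictly increase to a rational number $a$. After replacing $N$ by a multiple and discarding finitely many terms, we may assume that $Na\in\Z$ and $a-a_i<\frac1N$.

We apply Lemma \ref{lem:total} with $D=-N(K_{X_i}+\Delta_i)$ and $\beta=\frac1N$. Let $y_i\in(V_i,\Gamma_i)$ be the resulting germ, with zero section $S_i$. The divisor
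\[
N(K_{V_i}+\Gamma_i)=-\pi^*D-S_i=-\operatorname{div}(u)
\]
is Cartier. For an integral valuation $w$, we have $w(D)\equiv NA(w)$ modulo $\Z$. Hence
\[
A(w)+\frac1N\langle-w(D)\rangle=\frac{\lfloor NA(w)\rfloor+1}{N}.
\]
It follows that $\mld_{y_i}(V_i,\Gamma_i)=a$.

If $E'$ computes this minimal log discrepancy, then its restriction $w$ satisfies $a_i\le A(w)<a$. Therefore
\[
\ord_{E'}S_i=N\bigl(a-A(w)\bigr)\le N(a-a_i).
\]
The right-hand side tends to zero. This contradicts (3) in dimension $n+1$.
\end{proof}

By Theorem \ref{thm:gap}, a positive answer to the following question would give a gap below every rational number in every dimension.

\begin{quest}
Does statement (3) of Theorem \ref{thm:gap} hold?
\end{quest}

The counterexamples in \cite{NS} are finite quotients of hypersurfaces, and Theorem \ref{thm:main} does not cover such quotients.

\begin{quest}
Let $(f_t)$ be a family of isolated singularities with constant Milnor number and $n\ge3$. Suppose that each $f_t$ is invariant under a finite group $G\subset\operatorname{GL}_n(\C)$. Is $\mld_o(X_t/G)$ independent of $t$?
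\end{quest}

\end{document}
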